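\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pc}{\mathfrak{P}_c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}

\title{Robust Bipolar Theorems without Sensitivity}
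\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The robust bipolar theorem of Langner and Svindland characterizes bipolar sets of non-negative random variables by the three conditions of Brannath and Schachermayer and a fourth one, $\cP$-sensitivity. This paper determines all models in which the fourth condition can be dropped. They are described by a covering property, and they are also the models in which every convex Fatou closed set of bounded random variables is weakly closed. If $\cP$ is analytic, or if the model is Dedekind complete, the covering property is equivalent to domination. In general it is strictly weaker. It is equivalent to domination for all models on Polish spaces if and only if the real line is not a union of $\aleph_1$ meager sets. \\
{\bf Keywords:} non-dominated models, bipolar theorem, sensitivity, Fatou closedness, quasi-sure convergence \\
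{\bf MSC2020}: 46A20, 46E30, 28A05, 03E17, 91G80
\end{abstract}

\section{Introduction}

By the bipolar theorem of \cite{BS}, a non-empty set of non-negative random variables on a probability space equals its bipolar precisely when it is convex, solid, and closed in probability. \cite{LS} carry this theorem over to robust models, where an arbitrary set $\cP$ of probability measures takes the place of the reference measure and the ambient cone is $L^0_{c+}$. There, closedness in probability becomes sequential order closedness, and a fourth condition appears, called \emph{$\cP$-sensitivity}, see Theorem~\ref{thm:LS}. It asks that membership in the set can be tested under one probability measure at a time, and it can be hard to verify. The aim of this paper is to remove it from the theorem in every model in which this is possible.

Sensitivity is vacuous if $\cP$ is dominated. On the other hand, \cite[Example~3.7]{MMS} and \cite[Example~5.18]{LS} use the continuum hypothesis to exhibit one model in which it does not follow from the other conditions. More recently, \cite[Section~2.2]{LS26} show that \emph{all} sets are sensitive only if $\cP$ is dominated. The sets used in that proof need not be convex or closed, so the question remains open for the sets that occur in the bipolar theorem. The other robust bipolar theorems rely on different additional hypotheses: a topological regularity condition in \cite{BK}, and closedness along nets together with a structural assumption on the model in \cite{GM} and \cite{LMS}.

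Our main result, Theorem~\ref{thm:main}, holds on arbitrary measurable spaces. It shows that convexity, solidness, and sequential order closedness characterize bipolar sets if and only if the model has the following property, which we call $(\Gamma)$: whenever an event $A_Q$ of full $Q$-measure is chosen for each probability measure $Q\ll\cP$, there is a sequence $(Q_n)$ with $\one_{A_{Q_n}}\to1$ quasi surely. In that case considerably more is true. Every sequentially order closed set is sensitive, whether convex or not, and the bipolar of any set consists of the quasi-sure limits of sequences from its convex solid hull. Moreover, $(\Gamma)$ is necessary and sufficient for the robust version of Grothendieck's theorem studied in \cite{MMS}, namely that convex Fatou closed subsets of $L^\infty_c$ are weakly closed.

It is natural to conjecture that only dominated models have these properties. We settle this as well. The conjecture is true if $\cP$ is an analytic set of measures on a Polish space, and it is true if $L^\infty_c$ is Dedekind complete (Theorem~\ref{thm:dich}). Every non-dominated model of either kind contains a proper convex, solid, sequentially order closed cone whose polar is $\{0\}$, and no set-theoretic assumption is needed for this. The conjecture is false in general (Example~\ref{ex:coco}). For arbitrary $\cP$ on Polish spaces it is equivalent to the inequality $\covM>\aleph_1$, and hence independent of ZFC (Theorem~\ref{thm:polish}). Two further examples show that it is not enough to test cones, and that closedness along nets is no substitute for sensitivity.

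Several of our tools have predecessors. Families of events of full measure are used to test sensitivity in \cite{LS26}. Property $(\Gamma)$ is a measure-theoretic analogue of the $\gamma$-property of \cite{GN}, and Theorem~\ref{thm:TG} parallels Galvin's theorem that Lindel\"of P-spaces have the $\gamma$-property, see \cite{GN,ST}. Its proof uses a tree of countable covers, as in the study of point-open games \cite{Pa,ST}. The perfect set argument for analytic $\cP$ belongs to the theory of thin sets \cite{De,KLW}. Theorem~\ref{thm:polish} adapts to singular measures the proof in \cite{BSh} that $\covM$ is the least number of closed null sets with non-null union. Example~\ref{ex:walk} is a randomized form of the walks on ordinals of \cite{To}.

Section~\ref{sec:prelim} fixes the notation and recalls the bipolar theorem of \cite{LS}. Section~\ref{sec:cover} introduces three covering properties and develops their consequences. The main theorem is proved in Section~\ref{sec:main} and applied to particular classes of models in Section~\ref{sec:appl}. Section~\ref{sec:ex} contains the two examples.

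\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Basics}

We follow the notation of \cite{LS} and set $\N=\{0,1,\dots\}$. A \emph{model} consists of a measurable space $(\Omega,\F)$ and a non-empty set $\cP$ of probability measures on it. An event is \emph{polar} if it is null for every $P\in\cP$, and a statement holds \emph{quasi surely} (q.s.)\ if it holds off a polar event. We write $ca_c$ for the finite signed measures whose total variation vanishes on polar events, $ca_{c+}$ for the positive ones, and $\Pc$ for the probability measures among them. The set $\Pc$ is stable under countable mixtures and under conditioning. We call $\cP$ \emph{dominated} if all its members are absolutely continuous with respect to a single probability measure.

The vector lattice $L^0_c$ consists of the real random variables modulo q.s.\ equality, $L^0_{c+}$ is its positive cone, and $L^\infty_c$ is the Banach lattice of q.s.\ bounded elements, with norm $\|\cdot\|$. We identify classes with representatives. For $Q\in\Pc$, the quotient map onto $L^0_Q$ is denoted by $j_Q$.

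A net $(X_i)$ \emph{order converges} to $X$ if $|X_i-X|\le Y_i$ for a decreasing net $(Y_i)$ with infimum $0$. Countable infima in $L^0_c$ are computed pointwise, so for sequences this is the same as q.s.\ convergence. Thus a set is \emph{sequentially order closed} if it contains the limits of its q.s.\ convergent sequences. A subset of $L^\infty_c$ is \emph{Fatou closed} if this holds for norm bounded sequences. A set $\cC\subseteq L^0_{c+}$ is \emph{solid} if $0\le Y\le X\in\cC$ implies $Y\in\cC$.

\subsection{Sensitivity and Bipolars}

A set $\cC\subseteq L^0_c$ is \emph{$\cP$-sensitive} if it contains every $X$ such that $j_Q(X)\in j_Q(\cC)$ for all $Q\in\Pc$. For non-empty $\cC\subseteq L^0_{c+}$ let
\begin{align*}
\cC^\circ&:=\Big\{\mu\in ca_{c+}\colon \forall X\in\cC\ \int X\,d\mu\le1\Big\},\\
\cC^{\circ\circ}&:=\Big\{X\in L^0_{c+}\colon \forall\mu\in\cC^\circ\ \int X\,d\mu\le1\Big\}.
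\end{align*}

\begin{thm}[{\cite[Theorem~6.1 and Corollary~6.5]{LS}}]\label{thm:LS}
A non-empty set $\cC\subseteq L^0_{c+}$ satisfies $\cC=\cC^{\circ\circ}$ if and only if it is convex, solid, sequentially order closed, and $\cP$-sensitive.
\end{thm}

For $\cD\subseteq L^0_c$ we compare two sets of limits:
\begin{align*}
\Lim(\cD)&:=\{X\in L^0_c\colon \text{some sequence in $\cD$ converges to $X$ q.s.}\},\\
\cl(\cD)&:=\{X\in L^0_c\colon \forall Q\in\Pc\ \text{some sequence in $\cD$ converges to $X$ $Q$-a.s.}\}.
\end{align*}
Clearly $\Lim(\cD)\subseteq\cl(\cD)$. The convex solid hull of $\cC\subseteq L^0_{c+}$ is denoted by $\widehat\cC$. The next lemma is a variant of the lifting argument of \cite{LS}.

\begin{lem}\label{lem:cl}
Let $\cC\subseteq L^0_{c+}$ be non-empty. Then $\cC^{\circ\circ}=\cl(\widehat\cC)$.
\end{lem}
\begin{proof}
The sets $\cC$ and $\widehat\cC$ have the same polar, so Fatou's lemma gives $\cl(\widehat\cC)\subseteq\cC^{\circ\circ}$. If $X\in L^0_{c+}\setminus\cl(\widehat\cC)$, then for some $Q\in\Pc$ the closure of $j_Q(\widehat\cC)$ in $Q$-probability does not contain $j_Q(X)$. This closure is convex and solid. By \cite[Theorem~1.3]{BS} there is $Z\in L^0_{Q+}$ with $E_Q[ZY]\le1<E_Q[ZX]$ for all $Y\in\cC$. For large $n$, the measure with $Q$-density $Z\wedge n$ belongs to $\cC^\circ$ and shows that $X\notin\cC^{\circ\circ}$.
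\end{proof}

\section{Covering by Carriers}\label{sec:cover}

\subsection{Three Covering Properties}

\begin{defi}
A \emph{carrier} of $Q\in\Pc$ is an event of $Q$-probability one. A \emph{selection} is a family $A=(A_Q)_{Q\in\Pc}$ in which each $A_Q$ is a carrier of $Q$. The model has property (L), (T), or $(\Gamma)$ if for every selection $A$ there is a sequence $(Q_n)\subseteq\Pc$ such that, respectively,
\begin{itemize}
\item[(L)] the complement of $\bigcup_nA_{Q_n}$ is polar;
\item[(T)] $\sup_nR[A_{Q_n}]=1$ for all $R\in\Pc$;
\item[$(\Gamma)$] $\one_{A_{Q_n}}\to1$ q.s.
\end{itemize}
\end{defi}

Evidently $(\Gamma)\Rightarrow\mathrm{(T)}\Rightarrow\mathrm{(L)}$. A dominated set $\cP$ has the same null events as some $Q\in\Pc$, see \cite[Lemma~7]{HS}, and then $(\Gamma)$ holds with a constant sequence. We first observe that (T) obeys a zero-one law. For a selection $A$ put
\[
\varepsilon(A):=\sup_{\cR}\ \inf_{R\in\Pc}\ \sup_{Q\in\cR}R[A_Q],
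\]
where $\cR$ ranges over the non-empty countable subsets of $\Pc$. The outer supremum is attained, as one sees by taking a countable union. Hence (T) says that $\varepsilon(A)=1$ for all $A$.

\begin{lem}\label{lem:01}
If $\varepsilon(A)>0$ for every selection $A$, then {\rm(T)} holds.
\end{lem}
\begin{proof}
Let $\varepsilon:=\inf_A\varepsilon(A)$. Intersecting countably many selections gives a selection, so the infimum is attained and $\varepsilon>0$.

Fix a selection $A$. For $Q\in\Pc$, consider the selection $R\mapsto A_{(Q+R)/2}$. It provides a countable set $\cR_Q\subseteq\Pc$ such that $Q[A_S]=1$ for all $S\in\cR_Q$ and $\sup_{S\in\cR_Q}R[A_S]\ge\varepsilon$ for all $R\in\Pc$. The events $W_Q:=\bigcap_{S\in\cR_Q}A_S$ form a selection. Conditioning $R$ on $W_Q^c$, if this event has positive probability, we obtain
\[
\sup_{S\in\cR_Q}R[A_S]\ge R[W_Q]+\varepsilon\,(1-R[W_Q])=\varepsilon+(1-\varepsilon)R[W_Q].
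\]
Choose a countable set $\cR$ with $\sup_{Q\in\cR}R[W_Q]\ge\varepsilon$ for all $R$. Then $\bigcup_{Q\in\cR}\cR_Q$ shows that $\varepsilon(A)\ge\varepsilon+(1-\varepsilon)\varepsilon$. As $A$ was arbitrary, $(1-\varepsilon)\varepsilon\le0$, that is $\varepsilon=1$.
\end{proof}

\subsection{From Approximate to Quasi-sure Covering}

The following theorem is the central step of the paper.

\begin{thm}\label{thm:TG}
{\rm(T)} implies $(\Gamma)$.
\end{thm}

Its proof rests on an auxiliary lemma which turns almost sure statements into quasi-sure ones.

\begin{lem}\label{lem:tree}
Assume {\rm(T)}. Let $\prec$ be a relation on a non-empty set $\cS$, and let $B\colon\cS\to\F$. Suppose that for all $s\in\cS$ and $Q\in\Pc$ there is $t\prec s$ with $Q[B(t)]=0$. Then there is a sequence $s_0\succ s_1\succ\cdots$ such that $\bigcap_nB(s_n)$ is polar.
\end{lem}
\begin{proof}
For fixed $s$, the complements of the events $B(t)$ in the hypothesis form a selection. By (T) there are $t_j\prec s$, $j\in\N$, with $\inf_jQ[B(t_j)]=0$ for all $Q\in\Pc$. Iterating, we find elements $t_u\in\cS$, indexed by the finite sequences $u\in\N^{<\N}$, such that
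\[
t_{u^\frown j}\prec t_u\quad\text{and}\quad\inf_jQ[B(t_{u^\frown j})]=0\quad\text{for all }Q\in\Pc.
\]
Fix $\varepsilon_u>0$ with $\sum_u\varepsilon_u<\infty$. For each $Q$ and $u$ choose $j(Q,u)\in\N$ with $Q[B(t_{u^\frown j(Q,u)})]\le\varepsilon_u$. Let $A_Q$ be the set of points which lie in $B(t_{u^\frown j(Q,u)})$ for only finitely many $u$. By the Borel--Cantelli lemma $A$ is a selection. By (L), there are $Q_i$, $i\in\N$, such that $\bigcup_iA_{Q_i}$ has polar complement.

Let $(i_n)$ list every natural number infinitely often. Put $u_0:=\emptyset$, $u_{n+1}:=u_n{}^\frown j(Q_{i_n},u_n)$, and $s_n:=t_{u_n}$. For each $i$, a point of $\bigcap_nB(s_n)$ lies in $B(t_{u^\frown j(Q_i,u)})$ for infinitely many $u$, and thus not in $A_{Q_i}$. Hence $\bigcap_nB(s_n)$ is polar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TG}]
Let $A$ be a selection. Take $(Q_n)$ as in (T), repeating each term infinitely often, and put $N_n:=A_{Q_n}^c$. For infinite $K\subseteq\N$ let $B(K):=\limsup_{n\in K}N_n$. Let $\cS$ be the family of infinite sets $K\subseteq\N$ such that
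\[
\liminf_{n\in K}R[N_n]=0\quad\text{for all }R\in\Pc,
\]
and let $\prec$ be inclusion. Then $\N\in\cS$.

We verify the hypothesis of Lemma~\ref{lem:tree}. Let $K\in\cS$ and $Q\in\Pc$. For each $R\in\Pc$ we have $(Q+R)/2\in\Pc$, so there is an infinite $K_R\subseteq K$ with
\[
\sum_{n\in K_R}\big(Q[N_n]+R[N_n]\big)<\infty.
\]
The events $B(K_R)^c$ form a selection. By (T) there are $R_j$, $j\in\N$, such that $\inf_jR[B(K_{R_j})]=0$ for all $R$. Removing finitely many elements from $K_{R_j}$ does not change $B(K_{R_j})$, so we may assume that $\sum_{n\in K_{R_j}}Q[N_n]\le2^{-j}$. Let $K':=\bigcup_jK_{R_j}\subseteq K$. Then $Q[B(K')]=0$. Moreover $K'\in\cS$, because for all $R$ and $j$
\[
\liminf_{n\in K'}R[N_n]\le\limsup_{n\in K_{R_j}}R[N_n]\le R[B(K_{R_j})].
\]

Lemma~\ref{lem:tree} now yields infinite sets $K_0\supseteq K_1\supseteq\cdots$ such that $\bigcap_mB(K_m)$ is polar. Choose $n_0<n_1<\cdots$ with $n_m\in K_m$. Then $\limsup_mN_{n_m}\subseteq\bigcap_mB(K_m)$, and therefore $\one_{A_{Q_{n_m}}}\to1$ q.s.
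\end{proof}

\subsection{Consequences for Sequences}

\begin{prop}\label{prop:FU}
Assume $(\Gamma)$. Then $\cl(\cD)=\Lim(\cD)$ for every $\cD\subseteq L^0_c$.
\end{prop}
\begin{proof}
Let $X\in\cl(\cD)$. For each $Q$ choose $(X^Q_n)_n\subseteq\cD$ such that $A_Q:=\{X_n^Q\to X\}$ is a carrier of $Q$. Take $(Q_k)$ as in $(\Gamma)$. Define $Y_{k,n}$ to be $\sup_{m\ge n}|X_m^{Q_k}-X|$ on $A_{Q_k}$ and $0$ elsewhere. For fixed $k$, these variables decrease to $0$ pointwise. For $R\in\Pc$ choose $n_R(k)$ with $R[Y_{k,n_R(k)}>2^{-k}]\le2^{-k}$. Then the events $W_R:=\{\lim_kY_{k,n_R(k)}=0\}$ form a selection, and by (L) countably many of them, say $W_{R_i}$, cover $\Omega$ q.s. With $n(k):=\max_{i\le k}n_{R_i}(k)$ we get $Y_{k,n(k)}\to0$ q.s. Since $\one_{A_{Q_k}}\to1$ q.s., it follows that $X^{Q_k}_{n(k)}\to X$ q.s.
\end{proof}

We say that $(Y_n)$ is a sequence of \emph{forward convex combinations} of $(X_n)$ if each $Y_n$ lies in the convex hull of $\{X_k\colon k\ge n\}$. The next result is a quasi-sure form, for bounded sequences, of \cite[Lemma~A1.1]{DS}.

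\begin{prop}\label{prop:komlos}
Assume $(\Gamma)$. Every norm bounded sequence in $L^\infty_c$ has a q.s.\ convergent sequence of forward convex combinations.
\end{prop}
\begin{proof}
Choose uniformly bounded representatives, and let $\cS$ be the set of all their sequences of forward convex combinations. Write $t\prec s$ if $t$ consists of forward convex combinations of $s$. This relation is transitive. Let $B(s)$ be the event on which $s$ diverges. Weak compactness and Mazur's lemma in $L^2_Q$ show that the hypothesis of Lemma~\ref{lem:tree} holds. Take $(s_n)$ from that lemma, and let $Y_n$ be the $n$-th term of $s_n$. For $n\ge m$, $Y_n$ is a convex combination of terms of $s_m$ with index at least $n$. Hence $(Y_n)$ converges off $B(s_m)$ for every $m$, and thus q.s.
\end{proof}

\section{Bipolar Theorems without Sensitivity}\label{sec:main}

We can now state our main result.

\begin{thm}\label{thm:main}
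For every model $(\Omega,\F,\cP)$ the following are equivalent:
\begin{enumerate}
\item A non-empty set $\cC\subseteq L^0_{c+}$ satisfies $\cC=\cC^{\circ\circ}$ if and only if it is convex, solid, and sequentially order closed.
\item $\cC^{\circ\circ}=\Lim(\widehat\cC)$ for every non-empty $\cC\subseteq L^0_{c+}$.
\item $\cC^{\circ\circ}\subseteq\bigcup_{t>0}t\,\cC$ for every non-empty, convex, solid, and sequentially order closed $\cC\subseteq L^0_{c+}$.
\item Every sequentially order closed subset of $L^0_c$ is $\cP$-sensitive.
\item $\cl(\cD)=\Lim(\cD)$ for every $\cD\subseteq L^0_c$.
\item Every convex Fatou closed subset of $L^\infty_c$ is $\sigma(L^\infty_c,ca_c)$-closed.
\item The model has property {\rm(T)}.
\item The model has property $(\Gamma)$.
\end{enumerate}
\end{thm}

In \cite[Theorem~3.9]{MMS} weak closedness is obtained for convex Fatou closed sets that are also monotone and sensitive, provided that $L^\infty_c$ is the norm dual of $ca_c$. Without the last hypothesis the Krein--\v{S}mulian theorem is not available. In the following lemma we adapt its classical proof \cite[Section~V.5]{DuS}, with Proposition~\ref{prop:komlos} in place of weak$^*$ compactness.

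\begin{lem}\label{lem:KS}
Assume $(\Gamma)$. Then every convex Fatou closed set $\cD\subseteq L^\infty_c$ is $\sigma(L^\infty_c,ca_c)$-closed.
\end{lem}
\begin{proof}
Let $\cD\neq\emptyset$ and $X\in L^\infty_c\setminus\cD$. Since $\cD$ is norm closed, we may translate and rescale so that $X=0$ and $\|Y\|>1$ for all $Y\in\cD$. We construct $\mu_m\in ca_c$, $m\ge1$, of total variation at most $1/m$ such that
\begin{equation}\label{eq:KS}
Y\in\cD,\ \|Y\|\le m+1\quad\Longrightarrow\quad\int Y\,d\mu_i>1\ \text{ for some }1\le i\le m.
\end{equation}
For $m=0$ this is vacuous. Suppose that it holds for $m-1$, and put
\[
\cK:=\Big\{Y\in\cD\colon\|Y\|\le m+1,\ \int Y\,d\mu_i\le1\text{ for }1\le i<m\Big\}.
\]
This set is bounded, convex, and Fatou closed, and it has no element of norm at most $m$. If it is empty, take $\mu_m=0$. Assume that it is not.

There is $Q\in\Pc$ such that $Q[|Y|>m]>0$ for all $Y\in\cK$. Otherwise there would be $Y_Q\in\cK$ for which the events $\{|Y_Q|\le m\}$ form a selection. By $(\Gamma)$ we could choose $(Q_n)$ with $\limsup_n|Y_{Q_n}|\le m$ q.s., and Proposition~\ref{prop:komlos} would produce an element of $\cK$ of norm at most $m$.

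For this $Q$, the set $j_Q(\cK)$ is closed in $L^1_Q$. Indeed, if a sequence in $\cK$ converges $Q$-a.s., then suitable forward convex combinations converge q.s.\ to an element of $\cK$, which agrees $Q$-a.s.\ with the original limit. Being convex, $j_Q(\cK)$ is weakly closed in $L^1_Q$ and hence weak$^*$ closed in $L^\infty_Q$. It misses the weak$^*$ compact ball of radius $m$. Strict separation gives $Z\in L^1_Q$ with $E_Q[|Z|]=1/m$ and $E_Q[ZY]>1$ for all $Y\in\cK$. The measure $\mu_m$ with $Q$-density $Z$ satisfies \eqref{eq:KS}.

The linear map $Y\mapsto(\int Y\,d\mu_m)_{m\ge1}$ sends $\cD$ to a convex subset of $c_0$ which misses the open unit ball. So there is $a\in\ell^1$ such that $\sum_ma_m\int Y\,d\mu_m\ge1$ for all $Y\in\cD$. The measure $\sum_ma_m\mu_m\in ca_c$ strictly separates $\cD$ from $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$7.\Rightarrow8.$ is Theorem~\ref{thm:TG}, $8.\Rightarrow5.$ is Proposition~\ref{prop:FU}, and $8.\Rightarrow6.$ is Lemma~\ref{lem:KS}.

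$5.\Rightarrow2.$ follows from Lemma~\ref{lem:cl}.

$2.\Rightarrow1.$: Every bipolar is convex, solid, and, by Fatou's lemma, sequentially order closed. A set with these three properties equals $\Lim(\widehat\cC)$.

$1.\Rightarrow3.$ is trivial.

$5.\Rightarrow4.$: If $j_Q(X)\in j_Q(\cD)$ for all $Q\in\Pc$, then $X\in\cl(\cD)=\Lim(\cD)$.

It remains to derive 7.\ from each of 3., 4., and 6. Given a selection $A$, let $\cC_A$ be the set of those $X\in L^0_{c+}$ for which there is a non-empty countable $\cR\subseteq\Pc$ with
\[
E_R[X]\le\sup_{Q\in\cR}R[A_Q]\quad\text{for all }R\in\Pc.
\]
Taking unions of the sets $\cR$ and using Fatou's lemma, we see that $\cC_A$ is convex, solid, and sequentially order closed. Its elements are bounded by $1$, and it contains every $\one_{A_Q}$. A constant $t\ge0$ belongs to $\cC_A$ if and only if $t\le\varepsilon(A)$.

$3.\Rightarrow7.$: We have $1\in\cl(\cC_A)=\cC_A^{\circ\circ}$. Hence $\cC_A$ contains a positive constant, and Lemma~\ref{lem:01} applies.

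$4.\Rightarrow7.$: As $j_Q(1)=j_Q(\one_{A_Q})$ for all $Q$, sensitivity gives $1\in\cC_A$.

$6.\Rightarrow7.$: Finitely many elements of $ca_c$ are absolutely continuous with respect to a common $Q\in\Pc$, and then they do not distinguish $1$ from $\one_{A_Q}$. So $1$ lies in the weak closure of $\cC_A$, and thus in $\cC_A$.
\end{proof}

\cite[Theorem~6.1]{LS} also allows a smaller class of dual elements. For non-empty $\cQ\subseteq\Pc$ let $ca_\cQ$ be the set of finite measures that have a bounded density with respect to some $Q\in\cQ$. Define $\cC_\cQ^{\circ\circ}$ like $\cC^{\circ\circ}$, with $\cC^\circ\cap ca_\cQ$ in place of $\cC^\circ$.

\begin{cor}
The identity $\cC=\cC_\cQ^{\circ\circ}$ holds for all non-empty, convex, solid, and sequentially order closed $\cC\subseteq L^0_{c+}$ if and only if the model has property $(\Gamma)$ and $ca_\cQ$ is dense in $ca_{c+}$ for the total variation norm.
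\end{cor}
\begin{proof}
Since $\cC\subseteq\cC^{\circ\circ}\subseteq\cC_\cQ^{\circ\circ}$, the identity implies $(\Gamma)$. Apply it to $\cC=\{X\in L^0_{c+}\colon E_R[X]\le1\}$, where $R\in\Pc$. The polar of this set consists of the measures $\mu\le R$. As $1+\varepsilon\notin\cC$ for $\varepsilon>0$, some $\mu\in ca_\cQ$ satisfies $\mu\le R$ and $(1+\varepsilon)\mu[\Omega]>1$. This $\mu$ is within $\varepsilon$ of $R$.

Conversely, let $\mu\in\cC^\circ$ be the limit of $\nu_n\in ca_\cQ$. Then $\nu_n\wedge\mu\in\cC^\circ\cap ca_\cQ$ also converges to $\mu$. Hence $\int(X\wedge k)\,d\mu\le1$ for all $X\in\cC_\cQ^{\circ\circ}$ and $k\in\N$. It follows that $\cC_\cQ^{\circ\circ}=\cC^{\circ\circ}$, and Theorem~\ref{thm:main} applies.
\end{proof}

The weaker property (L) governs cones.

\begin{prop}\label{prop:cone}
If {\rm(L)} holds, then every non-empty, convex, solid, and sequentially order closed cone $\cC\subseteq L^0_{c+}$ equals its bipolar. If {\rm(L)} fails, there is such a cone with $1\notin\cC$ and $\cC^\circ=\{0\}$.
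\end{prop}
\begin{proof}
Assume (L) and let $X\in\cC^{\circ\circ}=\cl(\cC)$. For each $Q$, some sequence in $\cC$ converges to $X$ on a carrier $A_Q$ of $Q$. Solidness and closedness give $X\one_{A_Q}\in\cC$. Take $(Q_n)$ as in (L). As $\cC$ is solid and stable under addition, it contains $X\one_{A_{Q_0}\cup\dots\cup A_{Q_n}}$ for all $n$, and hence $X$.

If the selection $A$ violates (L), let $\cC$ consist of the $X\in L^0_{c+}$ that vanish q.s.\ off a countable union of events $A_Q$. This is a cone of the required kind, and $1\notin\cC$. It contains $t\one_{A_Q}$ for all $t>0$ and $Q\in\Pc$, so $\cC^\circ=\{0\}$.
\end{proof}

\section{Applications}\label{sec:appl}

We now ask whether $(\Gamma)$ forces $\cP$ to be dominated. A model is called \emph{Polish} if $\Omega$ is a Polish space and $\F$ lies between the Borel $\sigma$-algebra and its universal completion. In that case all probability measures on $\F$ are inner regular with respect to compact sets, and we regard $\cP$ as a set of Borel measures with the topology of weak convergence. The cardinal $\covM$ is the least number of meager sets that cover the real line, or equivalently $\N^\N$. Both $\covM=\aleph_1$ and $\covM>\aleph_1$ are consistent with ZFC.

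\subsection{Models in which Domination is Necessary}

\begin{thm}\label{thm:dich}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] The model is Polish and $\cP$ is analytic.
\item[(b)] $L^\infty_c$ is Dedekind complete.
\item[(c)] The model is Polish and $\covM>\aleph_1$.
\end{itemize}
Then the statements of Theorem~\ref{thm:main} hold if and only if $\cP$ is dominated. If $\cP$ is not dominated, there is a convex, solid, and sequentially order closed cone $\cC$ with $1\notin\cC$ and $\cC^{\circ\circ}=L^0_{c+}$.
\end{thm}

We need the following well-known exhaustion argument.

\begin{lem}\label{lem:ccc}
If $\cP$ is not dominated, there are pairwise disjoint non-polar events $E_\alpha$, $\alpha<\omega_1$.
\end{lem}
\begin{proof}
Suppose that every disjoint family of non-polar events is countable. For $P\in\cP$ take a maximal disjoint family of non-polar $P$-null events, and let $S_P$ be the complement of its union. Then $P[S_P]=1$, and every $P$-null event in $S_P$ is polar. Now take a maximal disjoint family of non-polar events each of which is contained in some $S_P$. It is countable, and the complement of its union is polar. A mixture of the corresponding measures $P$, with strictly positive weights, dominates $\cP$.
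\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Let $\cP$ be non-dominated. By Proposition~\ref{prop:cone} it suffices to refute (L). Take $(E_\alpha)$ from Lemma~\ref{lem:ccc}. In the Polish cases we may assume that each $E_\alpha$ is compact.

(a) Let $\varphi\colon\N^\N\to\cP$ be a continuous surjection, and let $\cK(\Omega)$ be the Polish space of non-empty compact subsets of $\Omega$. There is $\varepsilon>0$ such that for uncountably many $\alpha$ some $y_\alpha$ satisfies $\varphi(y_\alpha)[E_\alpha]\ge\varepsilon$. The map $(P,K)\mapsto P[K]$ is upper semi-continuous, so
\[
Z:=\{(y,K)\in\N^\N\times\cK(\Omega)\colon\varphi(y)[K]\ge\varepsilon\}
\]
is closed. Fix a complete metric on $Z$ that is bounded by $1$. Discarding countably many of the pairs $(y_\alpha,E_\alpha)$, we obtain a non-empty set $S\subseteq Z$ without isolated points whose second coordinates are pairwise disjoint.

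Disjointness of two compact sets is an open condition. Starting from $U_\emptyset=Z$, we can therefore choose open sets $U_v$, indexed by finite binary words, with the following properties. Each $U_v$ meets $S$ and has diameter at most $2^{-|v|}$. The closures of $U_{v0}$ and $U_{v1}$ lie in $U_v$. Finally, $K\cap K'=\emptyset$ whenever $(y,K)\in U_{v0}$ and $(y',K')\in U_{v1}$. Along the branches we get a continuous family $(K_z)_{z\in\{0,1\}^\N}$ of pairwise disjoint non-polar compact sets. The union of the $K_z$ over any closed set of indices is compact. Hence the map $\pi$ which equals $z$ on $K_z$ is continuous on the compact set $K^*:=\bigcup_zK_z$.

Let $Q\in\Pc$. The finite measure $Q\circ\pi^{-1}$ vanishes on some countable dense subset of $\{0,1\}^\N$, and thus on a dense $G_\delta$ set. Let $M_Q$ be the meager complement of that set, and put $A_Q:=(\Omega\setminus K^*)\cup\pi^{-1}(M_Q)$. This is a selection. By Baire's theorem, any countable union of the $A_Q$ misses some $K_z$.

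(b) For $S\subseteq\omega_1$, the supremum of $\{\one_{E_\alpha}\colon\alpha\in S\}\cup\{0\}$ is the indicator of an event $E_S$. Up to polar events, the map $S\mapsto E_S$ preserves disjointness and countable unions. So for $Q\in\Pc$, the map $S\mapsto Q[E_S]$ is a finite measure on all subsets of $\omega_1$. By Ulam's theorem \cite{Ul}, every such measure is concentrated on a countable set, say $S_Q$. Let $A_Q$ be the complement of $E_{\omega_1\setminus S_Q}$. This is a selection, and $A_Q\cap E_\alpha$ is polar for $\alpha\notin S_Q$. Hence any countable union of the $A_Q$ misses some $E_\alpha$ up to a polar event.

(c) The argument here is the one for Miller's inequality in \cite[Theorem~1.1]{BSh}. Let $Q\in\Pc$. The set $S_Q:=\{\alpha\colon Q[E_\alpha]>0\}$ is countable. Fix a countable base of $\Omega$, and let $U_{n,m}$, $m\in\N$, list the finite unions of basic open sets of $Q$-measure less than $2^{-n}$. For $\alpha\notin S_Q$, compactness and outer regularity show that
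\[
\{y\in\N^\N\colon E_\alpha\subseteq U_{n,y(n)}\text{ for infinitely many }n\}
\]
is a dense $G_\delta$ set. Since $\covM>\aleph_1$, these sets have a common point $y$. The complement $A_Q$ of $\limsup_nU_{n,y(n)}$ is a carrier of $Q$ which misses $E_\alpha$ for all $\alpha\notin S_Q$. We conclude as in (b).
\end{proof}

\begin{rem}
Case (a) includes every weakly compact $\cP$, such as the set representing a $G$-expectation \cite{DHP}. Case (b) includes the models with $ca_c^*=L^\infty_c$ used in \cite{GM,MMS}, the Hahn-extensions of \cite{KK}, and the model of \cite[Example~5.18]{LS}. In particular, the last model contains a counterexample in ZFC. Of course, particular sets, for instance sets of superhedgeable claims, may well be sensitive in a model without $(\Gamma)$. Theorem~\ref{thm:dich} makes no assertion about them.
\end{rem}

\subsection{Non-dominated Models with Property $(\Gamma)$}

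\begin{lem}\label{lem:suff}
Suppose that some $Q_0\in\Pc$ has the following property: for every $Q_0$-null event $N$ there is $R\in\Pc$ such that all $R$-null events contained in $N$ are polar. Then $(\Gamma)$ holds.
\end{lem}
\begin{proof}
Let $A$ be a selection. Given $Q_n$ with $Q_0\ll Q_n$, the event $N_n:=A_{Q_n}^c$ is $Q_0$-null. Choose $R_n$ for $N_n$ as in the hypothesis, and put $Q_{n+1}:=(Q_n+R_n)/2$. For $m>n$ we have $R_n\ll Q_m$, so $R_n[N_m]=0$ and $N_m\cap N_n$ is polar. Thus quasi every point lies in at most one $N_n$.
\end{proof}

\begin{exmp}\label{ex:coco}
Let $\Omega$ be uncountable, let $\F$ consist of the countable sets and their complements, and let $\cP$ be the set of Dirac measures. This model is not dominated. Lemma~\ref{lem:suff} applies to the probability measure $Q_0$ that vanishes on countable sets. So all statements of Theorem~\ref{thm:main} hold.
\end{exmp}

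\subsection{Arbitrary Models on Polish Spaces}

\begin{thm}\label{thm:polish}
The following are equivalent:
\begin{enumerate}
\item Every Polish model with property $(\Gamma)$ is dominated.
\item $\covM>\aleph_1$.
\end{enumerate}
If $\covM=\aleph_1$, there is a non-dominated set of product measures on the Cantor space for which all statements of Theorem~\ref{thm:main} hold.
\end{thm}

We use Bartoszy\'nski's characterization of $\covM$, see \cite{Ba} or \cite[Theorem~1.2]{BSh}. It is the least size of a set $F\subseteq\N^\N$ such that for each $g\in\N^\N$ some $f\in F$ agrees with $g$ at only finitely many places. Below, $|s|$ is the length of a finite sequence $s$, and $u|n$ is the initial segment of $u$ of length $n$.

\begin{lem}\label{lem:evade}
Assume $\covM=\aleph_1$. There are $u_\alpha\in\N^\N$, $\alpha<\omega_1$, with the following property. Whenever sets $H_s\subseteq\N$ with at most $8^{|s|}$ elements are given for $s\in\N^{<\N}$, all but countably many $\alpha$ satisfy $u_\alpha(n)\notin H_{u_\alpha|n}$ for all large $n$.
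\end{lem}
\begin{proof}
Let $F=\{f_\xi\colon\xi<\omega_1\}$ be as above. Choose pairwise disjoint sets $I_s\subseteq\N$ with $(|s|+1)8^{|s|}$ elements. Let $e_s$ be a bijection from $\N$ onto the set of $(|s|+1)$-tuples of functions $I_s\to\N$. For $\alpha<\omega_1$ list the ordinals $\xi\le\alpha$ as $\xi_0,\xi_1,\dots$, allowing repetitions. Define $u_\alpha$ recursively by
\[
e_s(u_\alpha(n))=(f_{\xi_0}|_{I_s},\dots,f_{\xi_n}|_{I_s}),\qquad s=u_\alpha|n.
\]
Let $(H_s)$ be given. The tuples $e_s(m)$, $m\in H_s$, have at most $|I_s|$ entries in total. So there is $g\in\N^\N$ which, for every $s$, agrees with each of these entries at some point of $I_s$. Choose $\xi$ such that $f_\xi$ agrees with $g$ only finitely often. Let $\alpha\ge\xi$, and say $\xi=\xi_k$ in the list for $\alpha$. If $n\ge k$ and $u_\alpha(n)\in H_{u_\alpha|n}$, then $f_\xi$ and $g$ agree somewhere on $I_{u_\alpha|n}$. This is possible for only finitely many $n$.
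\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polish}]
$2.\Rightarrow1.$ is Theorem~\ref{thm:dich}(c). Assume $\covM=\aleph_1$. Equip $\Omega:=\{-1,1\}^{\N\times\N}$ with its Borel sets, its coordinates $r_{n,m}$, and the fair coin tossing measure $\lambda$. For a finite or infinite sequence $u$ of natural numbers, let $P_u$ be the product measure under which $r_{n,u(n)}=1$ for all $n$ in the domain of $u$, while all other coordinates are fair. If $s$ is finite, then $P_s\le2^{|s|}\lambda$. If $u$ is infinite, then $P_u$ is singular to $\lambda$ and $P_{u|n}\to P_u$ weakly. With $(u_\alpha)$ from Lemma~\ref{lem:evade}, put
\[
\cP:=\{\lambda\}\cup\{P_{u_\alpha}\colon\alpha<\omega_1\}.
\]

We claim that every $\lambda$-null event $N$ is $P_{u_\alpha}$-null for all but countably many $\alpha$. Choose open sets $U_k\supseteq N$ with $\lambda[U_k]\le4^{-k}$, and let $\phi:=\sum_{k\ge1}\one_{U_k}$. Then $\phi$ is lower semi-continuous and infinite on $N$, and $E_\lambda[\phi^2]\le1$. Let $|s|=n$. The variables $r_{n,m}$, $m\in\N$, are orthonormal under $P_s$, and $P_{s^\frown m}$ has $P_s$-density $1+r_{n,m}$. Bessel's inequality gives
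\[
\sum_m\big(E_{P_{s^\frown m}}[\phi]-E_{P_s}[\phi]\big)^2=\sum_mE_{P_s}[\phi\,r_{n,m}]^2\le E_{P_s}[\phi^2]\le2^n.
\]
Hence the set $H_s$ of those $m$ with $|E_{P_{s^\frown m}}[\phi]-E_{P_s}[\phi]|>2^{-n}$ has at most $8^n$ elements. By Lemma~\ref{lem:evade}, for all but countably many $\alpha$ the sequence $E_{P_{u_\alpha|n}}[\phi]$ converges to a finite limit. Lower semi-continuity then yields $E_{P_{u_\alpha}}[\phi]<\infty$, so $P_{u_\alpha}[N]=0$. This proves the claim.

Now Lemma~\ref{lem:suff} applies with $Q_0=\lambda$: for $R$ take a mixture, with strictly positive weights, of $\lambda$ and the countably many $P_{u_\alpha}$ that charge $N$. So $(\Gamma)$ holds. Finally, suppose that $\mu$ dominates $\cP$, and let $N$ be a $\lambda$-null event on which the $\lambda$-singular part of $\mu$ is concentrated. Then $N$ is a carrier of every $P_{u_\alpha}$, which contradicts the claim.
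\end{proof}

\section{Two Counterexamples}\label{sec:ex}

In Theorem~\ref{thm:dich} the bipolar theorem always fails for some cone. Our first example shows, in ZFC, that this is not so in general. It has property (L) but not (T), so (L) cannot be added to the list in Theorem~\ref{thm:main}.

\begin{exmp}\label{ex:walk}
Let $\Omega$ be the set of all $x\subseteq\omega_1$. Let $\F_\alpha$ be generated by the events $\{x\colon\xi\in x\}$, $\xi<\alpha$, and let $\F:=\bigcup_{\alpha<\omega_1}\F_\alpha$, which is a $\sigma$-algebra. For each limit ordinal $\beta<\omega_1$ fix a sequence $0=\beta_0<\beta_1<\cdots$ with supremum $\beta$.

By recursion on $\beta<\omega_1$ we define laws $\nu_{\beta,n}$, $n\ge2$, of random subsets of $\beta$. Let $\nu_{0,n}:=\delta_\emptyset$, and let $\nu_{\beta+1,n}$ be the law of $x\cup\{\beta\}$ under $\nu_{\beta,n}$. For limit $\beta$, the traces of $x$ on the blocks $[\beta_k,\beta_{k+1})$ are independent under $\nu_{\beta,n}$, and the $k$-th trace is distributed as under $2^{-n}\delta_\emptyset+(1-2^{-n})\nu_{\beta_{k+1},n+1}$. Induction on $\beta$ gives
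\begin{equation}\label{eq:half}
\nu_{\beta,n}[\xi\notin x]\le2^{1-n}\le\tfrac12\qquad\text{for }\xi<\beta.
\end{equation}
The \emph{truncation} of a law at $\alpha$ is its image under $x\mapsto x\cap\alpha$. Let $\cP$ consist of all truncations of the $\nu_{\beta,n}$ at countable ordinals.

For $\alpha<\omega_1$ let $\cR_\alpha$ be the smallest set of laws which contains the $\nu_{\gamma,n}$ with $\gamma\le\alpha$ and is stable under three operations: truncation at $\gamma\le\alpha$, rational mixture with $\delta_\emptyset$, and passing from the laws of independent $x,x'$ to the law of $(x\cap\gamma)\cup(x'\setminus\gamma)$, where $\gamma<\alpha$. This set is countable. By induction on $\beta$, the truncation of $\nu_{\beta,n}$ at $\alpha$ lies in $\cR_\alpha$; for limit $\beta>\alpha$ note that only finitely many blocks begin below $\alpha$. Hence the truncations at $\alpha$ of the members of $\cP$ form a countable subset of $\cP\cap\cR_\alpha$. Let $\lambda_\alpha\in\Pc$ be a mixture of them with strictly positive weights.

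Consider any $g\colon\omega_1\to\omega_1$ with $g(\alpha)>\alpha$ for all $\alpha$, and put $G_\alpha:=\{x\colon x\cap[\alpha,g(\alpha))=\emptyset\}$. We claim that there is $\eta<\omega_1$, closed under $g$, such that
\begin{equation}\label{eq:gap}
\bigcup_{\alpha<\eta}G_\alpha\quad\text{has polar complement.}
\end{equation}
Choose countable ordinals $0<\zeta_0<\zeta_1<\cdots$ that are closed under $g$, and let $\eta$ be their supremum. Let $H\in\F_\eta$ be the event that $x\in G_\alpha$ for cofinally many $\alpha<\eta$. If $\eta_k<\zeta_j\le\eta_{k+1}$, then $g(\eta_k)<\eta_{k+1}$. This applies to infinitely many $k$, so $\nu_{\eta,n}[H]=1$ by the second Borel--Cantelli lemma. Moreover, $H$ contains all bounded subsets of $\eta$ and is unaffected by changes of $x$ below any $\gamma<\eta$. Thus $H$ has probability one under every law in $\cR_\eta$, and therefore under every $P\in\cP$. This proves \eqref{eq:gap}.

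To verify (L), let $A$ be a selection and choose $g(\alpha)>\alpha$ with $A_{\lambda_\alpha}\in\F_{g(\alpha)}$. By the choice of $\lambda_\alpha$, quasi every $x$ satisfies $x\cap\alpha\in A_{\lambda_\alpha}$. On $G_\alpha$ we have $x\cap g(\alpha)=x\cap\alpha$. Hence $G_\alpha\subseteq A_{\lambda_\alpha}$ up to a polar event, and (L) follows from \eqref{eq:gap}.

To refute (T), let $Q\in\Pc$. For each $\alpha$, the non-increasing function $\gamma\mapsto Q[x\cap[\alpha,\gamma)=\emptyset]$ on $\omega_1$ is constant from some $g(\alpha)>\alpha$ on. Take $\eta=\eta(Q)$ as in \eqref{eq:gap}. Then $G_\alpha\cap\{\eta\in x\}$ is $Q$-null for all $\alpha<\eta$. So the events $A_Q:=\{\eta(Q)\notin x\}$ form a selection. Given any sequence $(Q_k)$, choose $\beta<\omega_1$ above all $\eta(Q_k)$. Then $\sup_k\nu_{\beta,2}[A_{Q_k}]\le1/2$ by \eqref{eq:half}.
\end{exmp}

For models of class (S), that is models whose polar events are determined by supported measures, \cite[Corollary~5.17]{LS} shows that a convex solid set is sensitive as soon as it is closed under order convergence of nets. Our second example shows that the assumption on the model cannot be omitted.

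\begin{exmp}\label{ex:nets}
Let $\Omega$ be the set of injective maps $x$ from a subset $\dom x$ of $\omega_1$ into $\N$ whose range has infinite complement. Let $\F_\beta$ be generated by the events $\{x(\xi)=n\}$ with $\xi<\beta$ and $n\in\N$. Put $\F:=\bigcup_{\beta<\omega_1}\F_\beta$, and let $\cP$ be the set of Dirac measures. For $\beta\le\gamma<\omega_1$, the restriction $x|\beta$ of any $x\in\Omega$ extends to an element of $\Omega$ that is defined on all of $[\beta,\gamma)$. Call a pair $(x,y)$ \emph{$\beta$-full} if $\beta\subseteq\dom x\cup\dom y$, and set
\[
\cC:=\{X\in L^0_{c+}\colon\exists\beta<\omega_1\ \ X(x)+X(y)\le1\text{ for all $\beta$-full }(x,y)\}.
\]
This set is convex and solid. It contains $\one_{\{\xi\notin\dom x\}}$ for every $\xi<\omega_1$, but not $1$. For fixed $n$ the events $\{x(\xi)=n\}$, $\xi<\omega_1$, are pairwise disjoint. So every probability measure has a carrier of the form $\{\xi\notin\dom x\}$, and $\cC$ is not $\cP$-sensitive.

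Nevertheless $\cC$ is order closed. Let $(X_i)\subseteq\cC$ be a net with $|X_i-X|\le Y_i$, where $(Y_i)$ decreases with infimum $0$. Then $X\ge0$. Suppose that $X\notin\cC$. Choose $\beta$ such that $X$ is $\F_\beta$-measurable, a $\beta$-full pair $(x,y)$, and $\varepsilon>0$ with $X(x)+X(y)>1+2\varepsilon$. Every non-empty event $E$ contains a point at which some $Y_i$ is less than $\varepsilon$, since $\varepsilon\one_E$ is not a lower bound of $(Y_i)$.

Thus there are $i$ and $x'$ with $x'|\beta=x|\beta$ and $Y_i(x')<\varepsilon$. Let $Y_i$ be $\F_{\beta'}$-measurable, where $\beta'\ge\beta$. Extend $y|\beta$ to a map $y'$ defined on $[\beta,\beta')$. Next choose $j\ge i$ and $y''$ with $y''|\beta'=y'|\beta'$ and $Y_j(y'')<\varepsilon$. Let $\gamma\ge\beta'$ witness that $X_j\in\cC$, and extend $x'|\beta'$ to a map $x''$ defined on $[\beta',\gamma)$. The pair $(x'',y'')$ is $\gamma$-full, and $Y_j(x'')\le Y_i(x'')=Y_i(x')<\varepsilon$. Hence
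\[
X_j(x'')+X_j(y'')>X(x)+X(y)-2\varepsilon>1,
\]
which contradicts the choice of $\gamma$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BK} D.~Bartl and M.~Kupper. A pointwise bipolar theorem. \emph{Proc. Amer. Math. Soc.}, 147:1483--1495, 2019.

\bibitem{Ba} T.~Bartoszy\'nski. Combinatorial aspects of measure and category. \emph{Fund. Math.}, 127:225--239, 1987.

\bibitem{BSh} T.~Bartoszy\'nski and S.~Shelah. Closed measure zero sets. \emph{Ann. Pure Appl. Logic}, 58:93--110, 1992.

\bibitem{BS} W.~Brannath and W.~Schachermayer. A bipolar theorem for $L^0_+(\Omega,\F,P)$. \emph{S\'eminaire de Probabilit\'es XXXIII}, 349--354, 1999.

\bibitem{DS} F.~Delbaen and W.~Schachermayer. A general version of the fundamental theorem of asset pricing. \emph{Math. Ann.}, 300:463--520, 1994.

\bibitem{De} C.~Dellacherie. Ensembles minces associ\'es \`a une capacit\'e. \emph{S\'eminaire de th\'eorie du potentiel}, 13, expos\'e 2, 1969--1970.

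\bibitem{DHP} L.~Denis, M.~Hu, and S.~Peng. Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths. \emph{Potential Anal.}, 34:139--161, 2011.

\bibitem{DuS} N.~Dunford and J.~T.~Schwartz. \emph{Linear Operators, Part I}. Interscience, 1958.

\bibitem{GM} N.~Gao and C.~Munari. Surplus-invariant risk measures. \emph{Math. Oper. Res.}, 45:1342--1370, 2020.

\bibitem{GN} J.~Gerlits and Zs.~Nagy. Some properties of $C(X)$, I. \emph{Topology Appl.}, 14:151--161, 1982.

\bibitem{HS} P.~R.~Halmos and L.~J.~Savage. Application of the Radon--Nikodym theorem to the theory of sufficient statistics. \emph{Ann. Math. Statist.}, 20:225--241, 1949.

\bibitem{KLW} A.~S.~Kechris, A.~Louveau, and W.~H.~Woodin. The structure of $\sigma$-ideals of compact sets. \emph{Trans. Amer. Math. Soc.}, 301:263--288, 1987.

\bibitem{KK} I.~Klein and G.~K\"ostenberger. Can the $L^1$-$L^\infty$ duality be restored for non-dominated families of probability measures? arXiv:2605.04912, 2026.

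\bibitem{LS} J.~Langner and G.~Svindland. Bipolar theorems for sets of non-negative random variables. arXiv:2212.14259, version of October 2025.

\bibitem{LS26} J.~Langner and G.~Svindland. $\cP$-sensitive functions and localizations. arXiv:2601.19511, 2026.

\bibitem{LMS} F.-B.~Liebrich, M.~Maggis, and G.~Svindland. Model uncertainty: a reverse approach. \emph{SIAM J. Financial Math.}, 13:1230--1269, 2022.

\bibitem{MMS} M.~Maggis, T.~Meyer-Brandis, and G.~Svindland. Fatou closedness under model uncertainty. \emph{Positivity}, 22:1325--1343, 2018.

\bibitem{Pa} J.~Pawlikowski. Undetermined sets of point-open games. \emph{Fund. Math.}, 144:279--285, 1994.

\bibitem{ST} M.~Scheepers and F.~D.~Tall. Lindel\"of indestructibility, topological games and selection principles. \emph{Fund. Math.}, 210:1--46, 2010.

\bibitem{To} S.~Todor\v{c}evi\'c. Partitioning pairs of countable ordinals. \emph{Acta Math.}, 159:261--294, 1987.

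\bibitem{Ul} S.~Ulam. Zur Masstheorie in der allgemeinen Mengenlehre. \emph{Fund. Math.}, 16:140--150, 1930.

\end{thebibliography}

\end{document}
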